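# A direct proof of the Boden–Herald–Kirk theorem on the integer valued SU(3) Casson invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boden, Herald and Kirk defined an integer valued SU(3) Casson invariant τ of homology 3-spheres. They proved that it is independent of orientation and satisfies a connected sum formula. We prove their theorem directly from the definition. Invariance reduces, by cutoff functions, to the Poincaré–Hopf theorem for one explicit finite-dimensional vector field. The proof uses no generic paths of perturbations, no bifurcation analysis, no rho invariants, and no other SU(3) Casson invariant.

## 1. Introduction

**Known proofs.** The theorem stated in §2 is Theorem 4 of [BHK]. The proof there expresses the difference between τ and the real valued invariant $\lambda_{SU(3)}$ through Atiyah–Patodi–Singer rho invariants. It then imports two substantial results.

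- *The invariance of $\lambda_{SU(3)}$*, the main theorem of the sixty-page paper [BH1]. This requires a structure theorem for moduli spaces over generic paths of perturbations, and a comparison of orientations at their bifurcation points.
- *The connected sum formula for $\lambda_{SU(3)}$*, the main theorem of [BH2].

The variant in [CLM] rests on the same bifurcation analysis. Bai and Zhang [BZ] extended that analysis to SU(n) by developing an equivariant Cerf theory. I know of no earlier proof that avoids it.

**What is new.** The theorem is not new, but the proof replaces both imported results and the rho invariants by three short arguments.

1. In finite dimensions, the corrected count is read off from the total index of a vector field on a real blow-up. It is therefore invariant under arbitrary homotopies (Lemma 1).
2. Two nearby perturbations can be exchanged one finite-dimensional chart at a time (§6).
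3. Additivity of spectral flow and nondegeneracy on a connected sum follow together from one Mayer–Vietoris sequence. The coefficient 4 appears as $\chi(S^2\times S^2)$ (§7).

The only gauge theory quoted is (A)–(D) below. None of it concerns wall-crossing or connected sums.

**Credit.** Lemma 1 is a case of Dancer's $S^1$-gradient degree [Da], and our proof uses the blow-up of Kronheimer and Mrowka [KM1, §2]. Finite-dimensional reduction is also used in [BZ]. Treating a connected sum as a Morse–Bott problem follows [BH2]. Rotating a gluing condition is a familiar device in index theory; see [BL]. The arguments for integrality and for part (i) are those of [BHK].

## 2. Definitions and statement

Let $X$ be an oriented integral homology 3-sphere with a Riemannian metric. Put $G=SU(3)$ and $L=S(U(2)\times U(1))$. Write $su(3)=\mathfrak h\oplus\mathfrak h^\perp$, where $\mathfrak h=\operatorname{Lie}L$ and $\mathfrak h^\perp\cong\mathbb C^2$.

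Let $\mathcal A$ be the space of $L^2_1$ connections on $X\times G$ and $\theta$ the trivial connection. Let $\mathcal B$ be the space of gauge orbits. Let $\mathcal B^o$ be the $G$-manifold of orbits under based gauge transformations.

A connection is *irreducible* if its stabilizer is $\mathbb Z_3$, and *reducible* if its stabilizer is $U(1)$. We represent reducibles by $L$-connections. Every nontrivial flat connection is of one of these two types. We scale the Chern–Simons function $CS$ to have gradient $*F_A$.

### Perturbations

A *cylinder function* is a function
$$A\mapsto\int_{D^2}\psi\big(\mathrm{hol}_{\gamma_1(\cdot,z)}A,\dots,\mathrm{hol}_{\gamma_N(\cdot,z)}A\big)\,\eta(z).$$
Here the $\gamma_i:S^1\times D^2\to X$ are immersed solid tori that agree near $\{1\}\times D^2$, the function $\psi$ on $G^N$ is smooth and conjugation invariant, and $\eta$ is a bump form of integral one. Let $\mathcal P$ be the algebra of smooth functions of finitely many cylinder functions, with norm
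$$\|u\|=\sup_A\big(|u|+\|\nabla u\|_{L^2}+\|\operatorname{Hess}u\|_{L^2\to L^2}\big).$$

At a critical point $A$ of $CS+u$, put $H=*d_A+\operatorname{Hess}u$ and
$$K(A,u)=\begin{pmatrix}0&d_A^*\\ d_A&H\end{pmatrix},\qquad h^0=\dim\ker d_A,\qquad h^1=\dim(\ker H/\operatorname{im}d_A).$$
The point $A$ is *nondegenerate* if $h^1=0$. The perturbation $u$ is *regular* if all its critical points are nondegenerate. The perturbations of [BHK] are sums of cylinder functions of class $C^3$. By the implicit function theorem, a regular one can be smoothed without changing any count below.

Let $SF(A)$ be the spectral flow from $K(\theta,0)$ to $K(A,u)$, that is, the net number of eigenvalues crossing $-\epsilon$ upwards. A subscript $\perp$ denotes restriction to $\mathfrak h^\perp$-valued forms. Dimensions are real, and flat connections are taken with $u=0$.

### Standard inputs

**(A) Analysis** ([T, §8], [KM2, §3]). Each $u\in\mathcal P$ has finite norm, and $\nabla u:\mathcal A\to L^2$ is smooth. Critical points and elements of $\ker K$ are smooth in a suitable gauge. If $u_n\to u$, any sequence of critical orbits of $CS+u_n$ subconverges to a critical orbit of $CS+u$. (This is Uhlenbeck compactness. The convergence is strong because $\nabla u$ is $L^2$-Lipschitz.)

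**(B) Holonomy** ([Do, §5.5], [KM2, §3]). Based holonomies separate points and tangent vectors among smooth connections modulo based gauge. So finitely many of them embed any compact invariant finite-dimensional manifold $S\subset\mathcal B^o$ of smooth connections, possibly with boundary, equivariantly in $G^N$. Taking thin tori, every smooth invariant function on $S$ is a $C^2$ limit of cylinder functions.

**(C) The gauge action** ([T], [BH1]). If $A$ has stabilizer $\Gamma$, a small ball in $A+\ker d_A^*$, divided by $\Gamma$, is a neighbourhood of $[A]$ in $\mathcal B$. An invariant function has the same critical points on this ball as its restriction does. The components of the $G$- and $L$-gauge groups are classified by degree. A gauge transformation of degree $d$ changes $CS$ by $d$ times a fixed period. It changes $SF$ by an even number. If it is $L$-valued, it changes $SF_\perp$ by a number depending only on $d$.

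**(D) Taubes's theorem** [T]. The total index of $*F$ on the space of irreducible SU(2) orbits is the count, with signs $(-1)^{SF}$, of the zeros of any small nondegenerate perturbation. Up to a universal sign it equals Casson's invariant $\lambda_{SU(2)}(X)$, normalized to be even.

### The invariant

Let $C_1,\dots,C_n$ be the components of the compact space of reducible flat orbits. A *sheet* over $C_i$ is the set of flat $L$-connections over $C_i$ having one given real value of $CS$. By (C), a sheet modulo degree zero gauge transformations is a copy of $C_i$. Hence the locally bounded functions $SF_\perp$ and $h^1_\perp$ take finitely many values on it.

Choose disjoint neighbourhoods $U_i$ of $C_i$ among reducible orbits, on which $CS$ varies by less than half a period. The *sheet of* $A$, for $[A]\in U_i$, is the sheet over $C_i$ whose value of $CS$ is nearest to $CS(A)$. On this sheet let $\hat A^+$ maximize $SF_\perp$, and let $\hat A^-$ minimize $SF_\perp-h^1_\perp$.

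Consider the perturbations for which $\theta$ is nondegenerate and every other critical orbit is irreducible or lies in some $U_i$. By (A) and the implicit function theorem at $\theta$, they form an open subset of $\mathcal P$ containing $0$. Call $u$ *small* if it lies in the component $\mathcal P_0$ of $0$.

For small regular $u$, put $\varepsilon(A)=(-1)^{SF(A)+h^0(A)}$ and define
$$\lambda'(u)=\sum_{[A]\text{ irreducible}}\varepsilon(A),$$
$$\tau''(u)=\frac14\sum_{[A]\text{ reducible}}\varepsilon(A)\Big(2SF_\perp(A)-SF_\perp(\hat A^+)-SF_\perp(\hat A^-)+h^1_\perp(\hat A^-)\Big).$$
The sums run over the finitely many critical orbits of $CS+u$.

**Theorem** (Boden–Herald–Kirk). *The number $\tau(u)=\lambda'(u)+\tau''(u)$ is an integer $\tau(X)$ depending only on $X$. If $H^1_\alpha(X;\mathbb C^2)=0$ for all $\alpha:\pi_1X\to SU(2)$, it equals $\lambda'(u)$ for all regular $u$ near $0$. Furthermore:*

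*(i) If $\tau(X)\ne0$, there is an irreducible representation $\pi_1X\to SU(3)$.*

*(ii) $\tau(\bar X)=\tau(X)$.*

*(iii) $\tau(X_1\#X_2)=\tau(X_1)+\tau(X_2)+4\lambda_{SU(2)}(X_1)\lambda_{SU(2)}(X_2)$.*

*Remark on signs.* At a reducible, $K$ has a zero eigenvalue, so the parity of the spectral flow depends on conventions. These conventions, and the sign in front of the correction term, vary among [BH1], [BH2] and [BHK]. The last prints $(-1)^{SF}$ in place of $\varepsilon$, which with our convention would reverse the sign of $\tau''$. There is no freedom here. Since $\lambda'$ depends on $u$ in general, at most one of $\lambda'\pm\tau''$ is an invariant, and we prove that it is the one above.

## 3. The formal properties

We first rewrite the sum. Put
$$\mu(A)=-SF(A)+h^0(A)-8,\qquad \nu(A)=-\tfrac12SF_\perp(A).$$
These will play the roles of the Morse index and of the complex Morse index normal to the reducibles. For each sheet put
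$$c=\tfrac12\Big(\min\nu+\max\big(\nu+\tfrac12h^1_\perp\big)\Big),$$
with the extrema taken over the sheet. Then $\tau(u)$ is the sum over nontrivial critical orbits of the *weights*
$$w(A)=\begin{cases}(-1)^{\mu(A)}&A\text{ irreducible},\\ (-1)^{\mu(A)}\,(c-\nu(A))&A\text{ reducible}.\end{cases}$$
By (C), the weights are gauge invariant. In this section we take for granted the independence of $u$, which is proved in §§4–6.

**Integrality.** The centre of $L$ makes $K_\perp$ complex linear, so $\nu\in\mathbb Z$. Since $H^1(X;\mathbb R)=0$, a flat $L$-connection becomes an SU(2) connection after a degree zero gauge transformation. Along SU(2) connections $K_\perp$ is quaternionic linear. So $\nu$ and $\frac12h^1_\perp$ are even on each sheet, and $c\in\mathbb Z$.

**Agreement with $\lambda'$.** The cohomological hypothesis says that $K_\perp$ is invertible on every sheet. Then $\nu$ is constant, and equal to $c$, on each sheet and at nearby pairs $(A,u)$. So the reducible weights vanish for $u$ near $0$.

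**Part (i).** Let $\alpha:\pi_1X\to SU(2)$ be irreducible. A one-dimensional summand of $\operatorname{Ad}\alpha\otimes\mathbb C$ would be trivial, because $H_1(X)=0$, and this contradicts Schur's lemma. So $\operatorname{Ad}\alpha\otimes\mathbb C$ is an irreducible SU(3) representation. Hence, if there is no irreducible SU(3) representation, $[\theta]$ is the only flat orbit. Then $u=0$ is regular and $\tau=0$.

**Part (ii).** Reverse the orientation and replace $u$ by $-u$. The critical points are unchanged, and $K$ becomes conjugate to $-K$. Hence
$$\overline{SF}(A)=-SF(A)+\dim\ker K(A,u)-\dim\ker K(\theta,0),$$
and likewise for $SF_\perp$. This gives $\bar\nu=2-\nu-\frac12h^1_\perp$, and so $\bar c=2-c$. At a nondegenerate point it also gives $\bar\mu\equiv\mu+h^0\pmod 2$. Irreducible weights are therefore unchanged. At a reducible, both $(-1)^\mu$ and $c-\nu$ change sign, so its weight is unchanged too.

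## 4. The finite-dimensional lemma

Let $U(1)$ act on $\mathbb R^m\oplus\mathbb C^n$ by scalars on $\mathbb C^n$, and let $\Omega$ be an open ball about $0$. At a critical point of an invariant function $g(x,z)$, let $\operatorname{ind}$ be the number of negative eigenvalues of the Hessian. At a fixed critical point, the Hessian in $z$ is a Hermitian matrix $Q$. Let $k$ be its number of negative eigenvalues.

If $g$ has finitely many critical orbits, all nondegenerate, put
$$a(g)=\sum_{\text{fixed}}(-1)^{\operatorname{ind}},\qquad b(g)=\sum_{\text{free}}(-1)^{\operatorname{ind}}-\sum_{\text{fixed}}(-1)^{\operatorname{ind}}\,k.$$

**Lemma 1.** *Let $g_t$, $0\le t\le1$, be a smooth family of invariant functions whose critical points stay in a compact subset of $\Omega$. If $g_0$ and $g_1$ have nondegenerate critical orbits, then $a(g_0)=a(g_1)$ and $b(g_0)=b(g_1)$.*

*Proof.* The total index of a vector field is invariant under homotopies whose zeros stay in a compact set. Applied to the gradient on $\Omega\cap\mathbb R^m$, this proves the claim for $a$. If $n=0$ then $b=0$, so assume $n>0$. Consider the manifold
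$$\hat\Omega=\{(x,r,[e])\in\mathbb R^m\times\mathbb R\times\mathbb{CP}^{n-1}:\ |e|=1,\ (x,re)\in\Omega\}.$$
Since $\nabla_zg(x,0)=0$, the vector $y=r^{-1}\nabla_zg(x,re)$ extends smoothly over $r=0$, with value $Qe$. By invariance $y\perp ie$. Put $\lambda=\langle y,e\rangle$. Then
$$\big(\nabla_xg,\ \ r\lambda,\ \ y-\lambda e\big)$$
is a smooth vector field on $\hat\Omega$. Its zeros lie over critical points of $g$, so its total index is the same for $g_0$ and $g_1$.

We compute this index. After adding a small Hermitian form in $z$, cut off near each fixed critical point, we may assume that $Q$ has simple eigenvalues there.

Each of $\{r>0\}$ and $\{r<0\}$ is a copy of $(\Omega\setminus\mathbb R^m)/U(1)$, on which the field is the gradient of $g$. So each free critical orbit contributes $2(-1)^{\operatorname{ind}}$.

A zero with $r=0$ consists of a fixed critical point and an eigenline of $Q$, with eigenvalue $\lambda\neq0$. The linearization there is block triangular, with diagonal blocks
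$$\operatorname{Hess}_xg,\qquad\lambda,\qquad(Q-\lambda)|_{e^\perp}.$$
The last block is complex linear and invertible, so it has positive real determinant. The zero thus has index $(-1)^{\operatorname{ind}}\operatorname{sign}\lambda$. Summing over the eigenlines gives $(-1)^{\operatorname{ind}}(n-2k)$.

The total index is therefore $2b+na$. ∎

## 5. Charts

Call $K=\begin{pmatrix}0&D^*\\ D&H\end{pmatrix}$ a *complex* if $D$ is $d$ plus a zeroth-order term, $H$ is $*d$ plus a symmetric compact operator $L^2_1\to L^2$, and $HD=0$. Define $h^0$ and $h^1$ as before, and put
$$\mu(K_0,K)=-SF(K_0,K)+h^0(K)-h^0(K_0).$$
This is additive under concatenation, and $\mu(A)=\mu(K(\theta,0),K(A,u))$.

Fix $K_0$, and fix $\delta>0$ below the moduli of its nonzero eigenvalues. Call a number *low* if it lies in $(-\delta,\delta)$. Every self-adjoint operator near $K_0$, in the operator norm $L^2_1\to L^2$, has exactly $\dim\ker K_0$ low eigenvalues.

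**Lemma 2.** *For a complex $K$ near $K_0$, the integer $\mu(K_0,K)$ is the number of negative low eigenvalues of $H$. It is zero if $K$ and $K_0$ have the same $h^1-h^0$.*

*Proof.* Since $HD=0$, the operator $K$ is the direct sum of $H$ on $\ker D^*$ and $\begin{pmatrix}0&D^*\\ D&0\end{pmatrix}$ on $\Omega^0\oplus\operatorname{im}D$. By min–max, $D$ has $e=h^0(K_0)-h^0(K)$ nonzero low singular values. Each gives a pair of opposite eigenvalues of $K$.

Let $H$ have $n_+$ positive and $n_-$ negative low eigenvalues. Then $-SF(K_0,K)=e+n_-$, which is the first claim. Counting all the low eigenvalues gives $n_++n_-=(h^1-h^0)(K_0)-(h^1-h^0)(K)$, which gives the second. ∎

Let $A_0$ be a nontrivial critical point for $u_0\in\mathcal P_0$, with stabilizer $\Gamma$. Split $\ker d_{A_0}^*=V\oplus W$ orthogonally, where $V$ is the finite-dimensional kernel of the Hessian.

By the implicit function theorem there are balls $\Omega\subset V$ and $\Omega'\subset W$ with the following property. For all $u$ near $u_0$ and all $v\in\Omega$, the function $w\mapsto(CS+u)(A_0+v+w)$ has a unique critical point $w_u(v)$ in $\Omega'$. Put
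$$g_u(v)=(CS+u)(A_0+v+w_u(v)).$$
This function is $\Gamma$-invariant. It is smooth in $v$ and in finite-dimensional families of $u$. We call the image of $\Omega\times\Omega'$ in $\mathcal B$ a *chart*. Critical orbits of $CS+u$ in the chart correspond to critical $\Gamma$-orbits of $g_u$.

If $A_0$ is reducible, the splitting $\mathfrak h\oplus\mathfrak h^\perp$ gives $V=\mathbb R^m\oplus\mathbb C^n$. The group $\Gamma/\mathbb Z_3$ then acts as in §4, and the fixed points are the reducibles.

**Lemma 3.** *Let the chart be small enough and $u$ near $u_0$. Let $A$ correspond to a critical point $v$ of $g_u$. Then $A$ is nondegenerate if and only if the orbit of $v$ is. Moreover*
$$\mu(A)=\mu(A_0)+\operatorname{ind}(v),\qquad\text{and}\qquad\nu(A)=\nu(A_0)+k(v)\ \text{ if $A$ is reducible}.$$

*Proof.* Let $H$ be the Hessian at $(A,u)$. Let $\Xi=(\ker d_{A_0})^\perp\subset\Omega^0$, and let $D_s$ be the restriction of $(1-s)d_{A_0}+sd_A$ to $\Xi$. The operators
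$$M_s=\begin{pmatrix}0&D_s^*\\ D_s&H\end{pmatrix}\quad\text{on }\Xi\oplus\Omega^1,\qquad0\le s\le1,$$
are all near the restriction of $K(A_0,u_0)$, whose kernel is $V$.

The operator $D_1^*D_s$ and its adjoint are invertible, being near $D_0^*D_0$. If $M_s(\xi,\alpha)=0$, then applying $D_1^*$ to $D_s\xi+H\alpha=0$ gives $\xi=0$. Hence
$$\ker M_s=\ker H\cap\ker D_s^*\cong\ker H/d_A\Xi.$$
This space has dimension $h^1(A)+\dim(\Gamma v)$ for every $s$. So the number of negative low eigenvalues of $M_s$ is independent of $s$.

For $s=1$ this number is that of $H$, because $HD_1=0$ and $D_1$ has no low singular value. By Lemma 2 it equals $\mu(A)-\mu(A_0)$.

For $s=0$, the block of $M_0$ on $V^\perp$ is invertible and has no low eigenvalue. Completing the square replaces $M_0$ by the direct sum of this block and its Schur complement on $V$. This is a congruence near the identity, so it preserves the numbers of negative and of zero low eigenvalues. Eliminating $V^\perp$ means imposing $d_{A_0}^*\alpha=0$ and solving the $W$-component of $H\alpha=0$. So the Schur complement is $\operatorname{Hess}g_u(v)$.

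This proves the claims about nondegeneracy and $\mu$. The same argument on $\mathfrak h^\perp$-valued forms proves the claim about $\nu$. ∎

We take charts so small that Lemma 3 holds and $c$ is constant on their reducibles. For regular $u$, the total weight in a chart is then
$$(-1)^{\mu(A_0)}a(g_u)\qquad\text{or}\qquad(-1)^{\mu(A_0)}\big(b(g_u)+(c-\nu(A_0))\,a(g_u)\big),\tag{1}$$
according as $A_0$ is irreducible (take $n=0$) or reducible.

**Lemma 4.** *Regular perturbations are open and dense in $\mathcal P_0$, and $\tau(u)$ is locally constant on them. There are regular perturbations arbitrarily near $0$ whose tori miss a given closed ball.*

*Proof.* Openness and local constancy follow from (A) and Lemma 3, using charts with $V=0$.

For density, apply (B) at a nontrivial critical point to the $G$-orbit of a small disc in $V$. This gives two things.

- The differentials of cylinder functions span $(V^\Gamma)^*$.
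- At a reducible, there is a cylinder function $\rho\ge0$ that vanishes on all reducibles and has positive definite Hessian on $\mathbb C^n\subset V$. To get it, take $\psi$ to be the squared distance in $G^N$ to the stratum with stabilizer $U(1)$, cut off near the orbit in question.

Now make three successive small changes. First, by compactness and Sard's theorem, make the reducible critical orbits nondegenerate within the reducible stratum. They are then finite in number. Second, add a small positive multiple of the sum of their functions $\rho$. This does not move them, and it makes them nondegenerate, hence isolated. The irreducible critical set is now compact, and Sard's theorem makes it nondegenerate too.

Suppose the tori of $u$ miss a closed ball. Near the ball, a critical point $A$ is flat and elements of $V$ are $d_A$-closed. So the loops used above can be pushed off the ball without changing their holonomies at $A$ or the derivatives along $V$. These are the only data we used. ∎

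## 6. Invariance

Since $\mathcal P_0$ is connected and regular perturbations are dense, it suffices to prove the following.

**Claim.** *Every $u\in\mathcal P_0$ has a neighbourhood in which $\tau(u')=\tau(u'')$ for all regular $u',u''$.*

*Proof.* Let $Z$ be the compact set of nontrivial critical orbits of $CS+u$. For each $z\in Z$ choose a chart $O_z$ centred at $z$. By (B) and compactness, there are cylinder functions $p_i$ such that $\sum_i(p_i-p_i(z))^2$ is positive on $Z\setminus O_z$. Composing this sum with a bump function gives $\beta_z\in\mathcal P$ with $\beta_z=1$ near $z$ and $Z\cap\operatorname{supp}\beta_z\subset O_z$.

Choose finitely many of these, $(O_j,\beta_j)$ for $1\le j\le J$, such that $\prod_j(1-\beta_j)$ vanishes on a neighbourhood $N$ of $Z$. By (A), for every perturbation near $u$ the nontrivial critical orbits lie in $N$, and those in $\operatorname{supp}\beta_j$ lie in $O_j$.

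Given regular $u',u''$ near $u$, put
$$u_j=u''+(1-\beta_1)\cdots(1-\beta_j)(u'-u''),\qquad0\le j\le J.$$
These are all near $u$. We have $u_0=u'$. Also $u_J=u''$ on $N$, so $u_J$ is regular and $\tau(u_J)=\tau(u'')$. By Lemma 4 we can add one common small perturbation to all the $u_j$, making them all regular without changing $\tau(u_0)$ or $\tau(u_J)$.

Consider the straight path from $u_{j-1}$ to $u_j$. Outside $\operatorname{supp}\beta_j$ the function does not change. So there it has a fixed finite set of critical orbits, with fixed weights. The nontrivial critical orbits in $\operatorname{supp}\beta_j$, taken over the whole path, form a compact subset of $O_j$.

Thus Lemma 1 applies in the chart $O_j$. By (1), the total weight in $O_j$ is the same at both ends. Hence $\tau(u_{j-1})=\tau(u_j)$ for every $j$. ∎

The critical points and the numbers $h^0,h^1$ do not depend on the metric. So along a path of metrics, the operators at both ends of each spectral flow have kernels of constant dimension, and the weights do not change. Two choices of the $U_i$ give the same weights for $u$ near $0$. Therefore $\tau$ depends only on $X$.

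## 7. Connected sums

Form $X=X_1\#X_2$ inside closed balls $B_i\subset X_i$. Let $u_i$ be perturbations near $0$ whose tori miss $B_i$, and put $u=u_1+u_2$. Critical points are flat on the neck, which is simply connected. So up to gauge they are the connections $A_1\#A_2$, where $A_i$ is critical for $u_i$ and equals $\theta$ on $B_i$.

**Lemma 5.** *Both $\mu$ and $h^1-h^0+8$ are additive under $(A_1,A_2)\mapsto A_1\#A_2$. If $A_1$ is reducible, then $A_1\#\theta$ has the same $\nu$ and $h^1_\perp$ as $A_1$.*

*Proof.* Choose in each $B_i$ a collar $E=S^2\times[-1,1]$ with the product metric, so that from left to right
$$X_1=Y_1\cup E\cup(\text{ball}),\qquad X_2=(\text{ball})\cup E\cup Y_2.$$
Regard forms on the two collars as forms on $E$ with values in $su(3)\oplus su(3)$. Let $R_\phi$ be the rotation of these two summands through the angle $\phi$. Let $\sigma:E\to[0,1]$ be $0$ near the left end and $1$ near the right end.

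In $K(A_1,u_1)\oplus K(A_2,u_2)$, replace $d$ over $E$ by $R_{\phi\sigma}\,d\,R_{\phi\sigma}^{-1}$. This gives a continuous family of complexes $K_\phi$, $0\le\phi\le\pi/2$. At $\phi=\pi/2$, undoing the rotation joins $Y_1$ to $Y_2$ and ball to ball. So $K_{\pi/2}$ is unitarily equivalent to the sum of $K(A_1\#A_2,u)$ and the operator $K(\theta,0)$ of $S^3$.

Cover $X_1\sqcup X_2$ by its left part $X_-$ and its right part $X_+$, overlapping in the two collars. On each part the complex is independent of $\phi$ up to isomorphism. The nonlocal terms $\operatorname{Hess}u_i$ act within $Y_i$, so the Mayer–Vietoris sequence applies. Since $H^1(S^2)=0$, it reads
$$0\to H^0_\phi\to H^0(X_-)\oplus H^0(X_+)\to su(3)^2\to H^1_\phi\to H^1(X_-)\oplus H^1(X_+)\to0.$$
Hence $h^1-h^0$ is independent of $\phi$. Since $S^3$ contributes $-8$, the quantity $h^1-h^0+8$ is additive.

The same reasoning applies to the family $K^\theta_\phi$ built from the unperturbed trivial connections. By Lemma 2, $\mu(K^\theta_\phi,K_\phi)$ is locally constant in $\phi$. Its values at $0$ and $\pi/2$ are $\mu(A_1)+\mu(A_2)$ and $\mu(A_1\#A_2)$.

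The same argument on $\mathfrak h^\perp$-valued forms, with $4$ in place of $8$, proves the last statement. ∎

Now take the $u_i$ regular, using Lemma 4, and put the base point on the neck. The critical set of $CS+u$ in $\mathcal B^o$ is a disjoint union of manifolds
$$S=G/\Gamma_1\times G/\Gamma_2,$$
one for each pair $([A_1],[A_2])$. Here $\Gamma_i$ is the stabilizer of $A_i$, and $S$ consists of the connections $g_1A_1\#g_2A_2$ with $g_1,g_2$ constant.

By Lemma 5, $h^1-h^0+8=\dim S$ at every point of $S$. So $S$ meets the slice at that point in a manifold of dimension $h^1=\dim V$. In a small chart, $S$ therefore fills the graph of $w_u$, and $g_u$ is constant. It follows that for $p\in\mathcal P$,
$$g_{u+tp}=\text{const}+t\,p|_S+O(t^2)\quad\text{in }C^2.$$

On each $S$ we choose below an invariant function $\varphi$ with nondegenerate critical orbits. By (B) we take $p$ whose restriction to each $S$ is $C^2$-close to $\varphi$. For small $t>0$, the perturbation $u+tp$ is then regular, and its critical orbits correspond to those of the functions $\varphi$. By Lemmas 3 and 5, such an orbit has
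$$\mu=\mu(A_1)+\mu(A_2)+\operatorname{ind}\varphi.$$
There are three cases.

**Exactly one $A_i$ is trivial.** Say $A_2=\theta$. Then $S$ is a single orbit, with the same $\mu$ as $A_1$. Suppose $A_1$ is reducible. The trivial orbit is isolated among flat orbits on $X_2$. So the sheet of $A_1\#\theta$ consists, up to degree zero gauge, of the connections $\hat A\#\theta$ with $\hat A$ in the sheet of $A_1$. By Lemma 5, applied with and without perturbation, $\nu$ and $c$ are unchanged. In both situations the weight is $w(A_1)$. These orbits contribute $\tau(X_1)+\tau(X_2)$ in total.

**Both are nontrivial and one is irreducible.** Then $S/G$ consists of irreducibles, and it is $PU(3)$ or a closed 7-manifold. Take any Morse function on it. The contribution is $\pm\chi(S/G)=0$.

**Both are reducible.** Each $g_iA_i$ preserves a unique line $\ell_i\subset\mathbb C^3$ at the base point. This defines a fibration $S\to\mathbb{CP}^2\times\mathbb{CP}^2$ with fibre $(L/U(1))^2=SO(3)\times SO(3)$. A point of $S$ is reducible exactly when $\ell_1=\ell_2$. The invariant function $-|\langle\ell_1,\ell_2\rangle|^2$ is Morse–Bott, with two critical manifolds.

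- The minimum $\ell_1=\ell_2$ is the reducible locus. Its quotient by $G$ is $SO(3)$.
- The maximum $\ell_1\perp\ell_2$ has index $2$. The group $G$ is transitive on orthogonal pairs of lines, with stabilizer a maximal torus $T$. The group $T/\mathbb Z_3$ acts on the fibre as $SO(2)\times SO(2)$. So the quotient by $G$ is $S^2\times S^2$.

Obtain $\varphi$ by perturbing this function with Morse functions on the two quotients.

At the minimum $k=0$, and by Lemma 3 the number $c-\nu$ is constant on the connected space $SO(3)$. So the minimum contributes a multiple of $\chi(SO(3))=0$. The maximum contributes
$$(-1)^{\mu(A_1)+\mu(A_2)}\chi(S^2\times S^2)=4(-1)^{\mu(A_1)}(-1)^{\mu(A_2)}.$$

Adding the three cases gives
$$\tau(X)=\tau(X_1)+\tau(X_2)+4s_1s_2,\qquad s_i=\sum_{[A_i]\text{ reducible}}(-1)^{\mu(A_i)}.$$

Since $SF_\perp$ is even, $s_i$ is, up to a universal sign, the total index of $*F$ on the reducible stratum of $X_i$. That stratum is the product of the irreducible SU(2) orbit space with the space of coclosed real 1-forms. On the second factor $*F$ is the linear field $*d$, which is invertible because $H^1(X_i;\mathbb R)=0$. So (D) gives $s_i=\pm\lambda_{SU(2)}(X_i)$, with the same sign for both $i$. This proves (iii) and completes the proof of the theorem. ∎
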